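\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Prime spectra, projective planes, and fine graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a question raised by Lewis and Ohm in 1976: is a poset of height one the prime spectrum of a commutative ring whenever any two of its elements have only finitely many common upper and lower bounds? The answer is no, and we determine how far the hypothesis has to be strengthened. It says that any two elements are joined by finitely many paths of length at most two in the comparability graph. We prove that a poset of height one, of any cardinality, is a prime spectrum if any two elements are joined by finitely many paths of \emph{each} length, and that no fixed bound on the length suffices. The counterexamples come from projective planes. In particular, the points and lines of the plane over a skew field form a prime spectrum exactly when the skew field is finite or is local and non-archimedean.
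\end{abstract}

\maketitle

\section{Introduction}

In 1969, Hochster described the topological spaces that occur as prime spectra of commutative rings \cite{Hoc}. The corresponding problem for the prime ideals ordered by inclusion, which goes back to Kaplansky \cite{Kap}, has proved much less tractable. The posets that occur are called \emph{spectral}. They are the inverse limits of finite posets \cite{Spe}, or equivalently the posets that can be made into Priestley spaces \cite{Pri70,Pri94}, but neither description says how to find the required topology from the order. Criteria in terms of the order are known in special cases, such as Lewis's theorem for posets whose principal down-sets are chains \cite{Lew}. See \cite{FM} for a recent account.

The difficulty is already present for posets of height one, which are just bipartite graphs. Lewis and Ohm \cite{LO} proved that disjoint unions of spectral posets are spectral, and that a poset of height one is spectral when its graph is locally finite. Each result led them to a question. The first, whether the components of a spectral poset are spectral, was studied by Belaid and Echi \cite{BE} and answered negatively by Adams and van der Zypen \cite{AZ}. The second \cite[p.~833]{LO} is the subject of this paper:
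\begin{quote}
If $X$ is a poset of height one in which ${\uparrow}x\cap{\uparrow}y$ and ${\downarrow}x\cap{\downarrow}y$ are finite for all $x\neq y$, is $X$ spectral?
\end{quote}
The closest earlier work is that of Yokoyama \cite{Yok}, who obtained a positive answer under additional assumptions, for instance when finitely many elements suffice to lie above all the minimal elements. To our knowledge the question itself has remained open.

Our main result answers the question and locates the threshold behind it. Let $(F_k)$ be the condition that any two elements are joined by only finitely many paths of length at most $k$. The hypothesis of Lewis and Ohm is $(F_2)$. We show that no single $(F_k)$ implies spectrality, even for countable posets (Corollary~\ref{cor:negative}), whereas the conditions $(F_k)$ taken together do imply it, in every cardinality (Theorem~\ref{thm:fine}). Graphs satisfying all these conditions are the \emph{fine} graphs of Bowditch \cite{Bow}. They include the locally finite graphs, so that we recover the theorem of Lewis and Ohm, and they also include all trees. The counterexamples arise from an exact criterion: the incidence poset of a projective plane is spectral if and only if the plane can be made compact and totally disconnected. Thus the plane over $\Q_p$ is a prime spectrum, while the planes over $\Q$ and $\R$ are not.

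Section~\ref{sec:prelim} translates the problem into a problem about topologies on graphs. Section~\ref{sec:planes} treats projective planes and gives the negative answer. Section~\ref{sec:fine}, which is independent of it, contains the positive theorem. There we construct a locally compact topology, first on countable fine graphs by induction on an ordinal rank, and then on arbitrary ones by an inverse limit.

Some ingredients are borrowed. The facts about compact planes in Section~\ref{sec:planes} are classical \cite{Sal}, and we include their short proofs. The absence of isolated points was used as an obstruction to spectrality in \cite{AZ}. The device of letting an existing element serve as a point at infinity occurs in the treatment of disjoint unions, see \cite{LO,AZ}.

\section{Preliminaries on spectral posets}\label{sec:prelim}

We recall here the topological description of spectral posets and specialize it to height one. Rings are commutative with identity, and $\N=\{0,1,2,\dots\}$.

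\subsection{Priestley spaces}

A \emph{Boolean space} is a compact Hausdorff space with a basis of clopen sets. A \emph{Priestley space} is a poset with a compact topology such that, whenever $x\nleq y$, some clopen up-set contains $x$ but not $y$. A Priestley space is Boolean and its order is a closed relation. We use two results from the literature.

\begin{theorem}[\cite{Hoc,Pri70}; see {\cite[Theorem 1.1]{Pri94}}]\label{thm:priestley}
A poset is spectral if and only if some topology makes it a Priestley space.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{LO}}]\label{thm:union}
A disjoint union of spectral posets is spectral.
\end{theorem}

\subsection{Posets of height one as graphs}

By a poset of \emph{height one} we mean a poset with no three-element chain. We regard it as a bipartite graph in which distinct comparable elements are adjacent. Conversely, a bipartite graph with sides $X_0$ and $X_1$ becomes a poset of height one on putting $x<y$ for adjacent $x\in X_0$ and $y\in X_1$. Paths have no repeated vertices, their length is their number of edges, and $d$ denotes graph distance.

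\begin{definition}
A graph satisfies $(F_k)$ provided any two distinct vertices are joined by only finitely many paths of length at most $k$. It is \emph{fine} provided it satisfies $(F_k)$ for all $k$.
\end{definition}

In height one, the middle vertex of a path of length two is a common upper or lower bound of its ends. Hence $(F_2)$ is precisely the hypothesis of Lewis and Ohm.

\begin{lemma}\label{lem:bip}
Let $X$ be a bipartite graph with sides $X_0$ and $X_1$. If the sides carry Boolean topologies for which the set $E\subseteq X_0\times X_1$ of edges is closed, then $X$ is spectral.
\end{lemma}

\begin{proof}
Give $X$ the sum topology and let $x\nleq y$. If $x\in X_1$, any clopen subset of $X_1$ containing $x$ but not $y$ is an up-set. The case $y\in X_0$ is dual. If $x\in X_0$ and $y\in X_1$, choose clopen sets $U\subseteq X_0$ and $V\subseteq X_1$ with $(x,y)\in U\times V$ and $(U\times V)\cap E=\emptyset$. Then $U\cup(X_1\setminus V)$ is a clopen up-set containing $x$ but not $y$. So $X$ is a Priestley space, and Theorem~\ref{thm:priestley} applies.
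\end{proof}

\section{Projective planes as prime spectra}\label{sec:planes}

In this section we show that a Priestley topology on the incidence poset of a projective plane necessarily makes the plane compact. The same holds after subdividing the edges, and this yields counterexamples of arbitrarily large girth.

\subsection{Subdivided planes}

Let $\Pi$ be a non-degenerate projective plane with points $P$, lines $L$, and incidence relation $I\subseteq P\times L$. For odd $m\geq 1$, let $\Pi_m$ be obtained from the incidence graph of $\Pi$ by replacing each edge with a path of length $m$. This graph is bipartite, and we order it so that the points are minimal. Its shortest cycles have length $6m$. Thus, for $k<3m$, two vertices are joined by at most one path of length at most $k$, and $\Pi_m$ satisfies $(F_k)$.

A \emph{compact topology} on $\Pi$ is a pair of compact Hausdorff topologies on $P$ and $L$ for which $I$ is closed. We call it \emph{Boolean} when both spaces are Boolean.

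\begin{theorem}\label{thm:planes}
For every odd $m$, the poset $\Pi_m$ is spectral if and only if $\Pi$ admits a Boolean topology.
\end{theorem}

\begin{proof}
Suppose that $\Pi_m$ is a Priestley space. The relation $d(u,v)\leq 1$ is closed, being the union of the order and its converse. Composites of closed relations on a compact Hausdorff space are closed, so $d(u,v)\leq k$ is a closed relation for every $k$. We claim that
\[
P=\bigcap_{c\in P}\{w\mid d(c,w)\leq 2m\}.
\]
Any two points are within distance $2m$. A vertex $w\notin P$ lies on the path replacing some incident pair $(x,l)$, and $w\neq x$. Choose a point $c$ not on $l$. Then $d(c,x)=2m$ and $d(c,l)=3m$, so $d(c,w)>2m$. This proves the claim. Hence $P$ is closed, and dually so is $L$. Both are therefore Boolean spaces, and $I=\{(x,l)\in P\times L\mid d(x,l)\leq m\}$ is closed.

Conversely, given a Boolean topology on $\Pi$, topologize $\Pi_m$ as the sum of $P$, $L$, and $m-1$ copies of $I$. Both sides are Boolean spaces, and the set of edges is a finite union of continuous images of $I$. Now apply Lemma~\ref{lem:bip}.
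\end{proof}

\begin{lemma}\label{lem:rows}
In a plane with a compact topology, the join of two distinct points and the meet of two distinct lines are continuous functions. If the plane is infinite, then the set of points on any line is a compact space without isolated points.
\end{lemma}

\begin{proof}
Join and meet take values in compact spaces and have closed graphs over their domains, so they are continuous. It follows that the perspectivity between two lines from a center lying on neither is a homeomorphism.

Let $x\neq y$ be points on a line $l$. Choose another line $l'$ through a third point of $l$, and a point $w$ on $l'$ but not on $l$. The perspectivity from a third point of the line $xw$ sends $x$ to $w$, and the perspectivity back from a third point of $yw$ sends $w$ to $y$. So the points of $l$ form a homogeneous compact space. If the plane is infinite, then this space is infinite. It then has a non-isolated point, and by homogeneity it has no isolated point.
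\end{proof}

We can now answer the question of Lewis and Ohm.

\begin{corollary}\label{cor:negative}
For every $k$ there is a countable connected poset of height one that satisfies $(F_k)$ and is not spectral. For $k=2$ one may take the points and lines of the rational projective plane.
\end{corollary}

\begin{proof}
Let $\Pi$ be any countably infinite plane, and take $m$ odd with $3m>k$. By the Baire category theorem, a non-empty countable compact Hausdorff space has an isolated point. So $\Pi$ admits no compact topology by Lemma~\ref{lem:rows}, and $\Pi_m$ is not spectral by Theorem~\ref{thm:planes}.
\end{proof}

\subsection{Planes over skew fields}

Write $\Pi(K)$ for the plane over a skew field $K$. A \emph{non-archimedean local skew field} is a finite-dimensional division algebra over $\Q_p$ or $\F_p((t))$ for some prime $p$. We use the structure theorem for locally compact skew fields \cite[Chapter~I]{Wei}: a non-discrete locally compact Hausdorff skew field is either of this kind or is topologically isomorphic to the reals, the complex numbers, or the quaternions.

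\begin{theorem}\label{thm:fields}
For every odd $m$, the poset $\Pi(K)_m$ is spectral if and only if $K$ is finite or isomorphic to a non-archimedean local skew field.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:planes} we must decide when $\Pi(K)$ admits a Boolean topology. The finite case is clear. If $K$ is a non-archimedean local skew field, then $S=\{v\in K^3\mid \max_i|v_i|=1\}$ is a Boolean space. The sets $P$ and $L$ are its quotients by the left and right actions of the compact group $\{a\in K\mid |a|=1\}$. The quotient maps are open and closed and the quotients are Hausdorff, so $P$ and $L$ are Boolean. The set $I$ is the image of the compact set $\{(v,w)\in S^2\mid\sum_i v_iw_i=0\}$, and so it is closed.

Now let $K$ be infinite and let $\Pi(K)$ have a Boolean topology. Use affine coordinates, and topologize $K$ by identifying $x$ with $(x,0)$. As a line with one point removed, $K$ is locally compact and zero-dimensional. It is not discrete, by Lemma~\ref{lem:rows}. The constructions that follow use only joins of distinct points and meets of distinct lines, so they are continuous.

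Horizontal and vertical projections, together with the diagonal, show that the affine plane has the product topology of $K^2$. The parallel through $(0,b)$ to the line joining $(0,0)$ and $(1,a)$ meets the vertical through $(x,0)$ in $(x,xa+b)$. Hence addition, multiplication and negation are continuous. For $a\neq0$, the line joining $(0,0)$ and $(1,a)$ meets the horizontal through $(0,1)$ in $(a^{-1},1)$, so inversion is continuous. Thus $K$ is a non-discrete, zero-dimensional, locally compact skew field, and the structure theorem applies.
\end{proof}

\begin{example}
The field $\R$ has characteristic zero and contains no copy of $\Q_p$, since $-1$ is a sum of squares in $\Q_p$. So $\Pi(\R)_m$ is not spectral. On the other hand, the real plane has a compact topology, and the sum topology from the proof of Theorem~\ref{thm:planes} makes $\Pi(\R)_m$ a compact Hausdorff space with a closed order. Its closed sets include the singletons and are preserved by ${\uparrow}$ and ${\downarrow}$. Hence $\Pi(\R)_m$ is order compact in the sense of \cite{FM}, and in particular it satisfies the necessary condition (H) of \cite[p.~822]{LO}. Adding these compactness conditions to $(F_k)$ therefore still does not give spectrality.
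\end{example}

\section{Fine posets of height one are spectral}\label{sec:fine}

We turn to the positive result. It is convenient to construct a locally compact topology and to compactify only at the end. After giving three lemmas on such topologies, we treat countable fine graphs and then remove the restriction on the cardinality. All graphs in this section are connected and bipartite.

\subsection{Admissible topologies}

Given an ultrafilter on a set, we say that a property holds \emph{almost always} if it holds on a member of the ultrafilter. A function $u$ from that set to a space \emph{converges} if the image ultrafilter has a limit, and \emph{diverges} otherwise. We call $u$ \emph{constant} if it is constant almost always. A function into $\N$ is either constant or tends to $\infty$. When the ultrafilter is on ordered pairs of adjacent vertices, $u$ and $v$ denote the two coordinates.

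\begin{definition}
A topology on the vertices of a graph is \emph{admissible} provided it is locally compact, Hausdorff and zero-dimensional, both sides are clopen, and the following holds.
\begin{itemize}
\item[(E)] Along every ultrafilter on the ordered pairs of adjacent vertices, if $u$ converges to $a$, then $v$ converges to a neighbor of $a$.
\end{itemize}
\end{definition}

Let $N^j[S]$ be the set of vertices within distance $j$ of $S$, and let $N[S]=N^1[S]$. Condition (E) implies that $N[S]$ is closed when $S$ is closed, and compact when $S$ is compact. The condition is automatic for principal ultrafilters, and it may be checked separately on each part of a finite partition of the edges.

We regard $\N$ as a graph, with $k$ adjacent to $k+1$, and give it the discrete topology. A \emph{homomorphism} sends edges to edges, and a \emph{walk} is a homomorphism defined on $\N$. For a vertex $x$ of a graph $G$, let $G^x$ be obtained by attaching a copy of $\N$ to $G$, with $0$ identified with $x$. We call this copy, including $x$, the \emph{new ray}.

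\begin{lemma}\label{lem:compactify}
Let $X$ be a connected poset of height one with at least two elements, and let $o$ be minimal in $X$. If $X^o$ has an admissible topology in which the new ray is closed, then $X$ is spectral.
\end{lemma}

\begin{proof}
Choose $o'>o$. The set $U=X\setminus\{o,o'\}$ is open in $X^o$. Retopologize the sides $X_0$ and $X_1$ as the one-point compactifications of $U\cap X_0$ and $U\cap X_1$, with $o$ and $o'$ as the points at infinity. These are Boolean spaces.

Take an ultrafilter on the pairs $u<v$ of $X$, with limit $(a,b)$ in the new topologies. If neither $a$ nor $b$ is in $U$, then $a=o<o'=b$. If $a\in U$, then $u$ converges to $a$ in $X^o$. So $v$ converges in $X^o$ to a neighbor $b'$ of $a$, and $b'\in X_1$. If $b'\in U$, then $b=b'$. Otherwise $b'=o'$ and $v$ has no limit in $U$, so again $b=b'$. Thus $a<b$. The case $b\in U$ is symmetric. Hence the set of edges is closed, and Lemma~\ref{lem:bip} applies.
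\end{proof}

The distance from a vertex need not be a continuous function. The next lemma provides a continuous substitute.

\begin{lemma}\label{lem:gauge}
Let $Y$ be a graph with an admissible topology, let $y\in Y$, and let $M\in\N$. Let $Z\subseteq Y$ be such that $Z_{>j}=\{z\in Z\mid d(y,z)>j\}$ is closed for every $j$. Then there is a continuous homomorphism $g:Y\to\N$ with compact fibers such that $g(y)=0$ and
\[
\min(d(y,z),M)\leq g(z)\leq d(y,z)\qquad\text{for all }z\in Z.
\]
\end{lemma}

\begin{proof}
For $k\in\N$ put $K_k=\bigcup_{k\leq j<M}N^{j-k}[Z_{>j}]$. These sets are closed, $y\notin K_0$, and $N[K_{k+1}]\subseteq K_k$. Choose a compact open set $U_0$ containing $y$ and missing $K_0$. If a compact open set $U_k$ misses $K_k$, then the compact set $N[U_k]$ misses $K_{k+1}$. So we may choose a compact open set $U_{k+1}\supseteq N[U_k]$ missing $K_{k+1}$.

The sets $U_k$ cover $Y$ because the graph is connected. The function $h(w)=\min\{k\mid w\in U_k\}$ is continuous, has compact fibers, and changes by at most one along each edge. If $z\in Z$ and $k<\min(d(y,z),M)$, then $z\in K_k$, so $h(z)>k$.

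Let $g(w)$ be whichever of $h(w)$ and $h(w)+1$ has the parity of $d(y,w)$. Since the sides are clopen, $g$ is continuous, and its fibers are compact. Along an edge $g$ changes by an odd number of absolute value at most two, so $g$ is a homomorphism. Finally $g(y)=0$, and this gives the upper bound.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $W$ and $H_i$, for $i$ in some index set, be graphs with admissible topologies. For each $i$, let $r_i:H_i\to W$ be a continuous homomorphism. Let $A_i\subseteq H_i$ be closed, and let $y_i$ be the only vertex of $A_i$ with a neighbor in $D_i=H_i\setminus A_i$. Form a graph $Y$ by attaching each induced subgraph $D_i\cup\{y_i\}$ to $W$, with $y_i$ identified with $r_i(y_i)$. Let $r:Y\to W$ be the homomorphism that is the identity on $W$ and equals $r_i$ on $D_i$. Then $Y$ has an admissible topology such that:
\begin{enumerate}
\item $W$ is a closed subspace and each $D_i$ is an open subspace;
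\item $r$ is continuous, and preimages of compact sets under $r$ are compact;
\item a function $u$ with no limit in any $D_i$ converges to $w\in W$ if and only if $r(u)$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
Take as a basis the compact open subsets of the spaces $D_i$, together with the sets $r^{-1}(U)\setminus K$, where $U$ is compact open in $W$ and $K$ is a finite union of sets of the first kind. The basic sets are clopen and separate points. Property (1) holds because the maps $r_i$ are continuous, and $r$ is continuous by construction.

A function with no limit in any $D_i$ almost always avoids each set $K$ as above. This gives (3). Consequently every ultrafilter on the preimage of a compact set converges in that preimage, which gives (2) and local compactness. The sides of $Y$ are the preimages of the sides of $W$, so they are clopen.

For (E), suppose first that $u$ converges to $a\in D_i$. Then almost all the pairs come from $H_i$, and in $H_i$ the function $v$ converges to a neighbor $b$ of $a$. If $b\in D_i$, we are done. Otherwise $b=y_i$. Then $v$ has no limit in any $D_j$ and $r(v)$ converges to $r_i(y_i)$, so by (3) $v$ converges in $Y$ to this neighbor of $a$.

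Now suppose that $u$ converges to $a\in W$. If $v$ has a limit in some $D_i$, that limit is adjacent to $a$ by the first case with the roles reversed. If not, then $r(v)$ converges to a neighbor of $a$ by (E) in $W$, and so does $v$ by (3).
\end{proof}

\subsection{Geodesic spanning trees}

Let $G$ be a fine graph with a root $o$. The \emph{level} of a vertex $b$ is $\ell(b)=d(o,b)$, and adjacent vertices have levels differing by exactly one. Choose for each $b\neq o$ a neighbor of level $\ell(b)-1$ as its \emph{parent}. This defines a \emph{geodesic spanning tree} $T$. Write $T_b$ for the set consisting of $b$ and its descendants. A set of vertices is \emph{thin} if it meets each level in a finite set.

The \emph{core} $C$ is the set of those $b$ for which $T_b$ contains an infinite branch. It is closed under passing to ancestors. For each $b\in C$, fix a child $\sigma(b)\in C$.

Suppose that, along an ultrafilter, a vertex-valued function $u$ has constant level. The vertices $b$ with $u\in T_b$ almost always then form a finite chain of $T$ beginning at $o$. We denote the last of them by $a(u)$.

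\begin{lemma}\label{lem:cuts}
For $b\neq o$ and $n\in\N$, only finitely many edges join a vertex of $T_b$ of level at most $n$ to a vertex outside $T_b$. Consequently, along a non-principal ultrafilter on pairs of adjacent vertices for which the levels are constant, we have $a(u)=a(v)$.
\end{lemma}

\begin{proof}
Such an edge extends, by a tree path inside $T_b$ and a tree path outside $T_b$, to a path of length at most $2n+1$ from $b$ to its parent. Different edges give different paths, so fineness gives the first assertion. It follows that, for each $b$, we have $u\in T_b$ almost always if and only if $v\in T_b$ almost always.
\end{proof}

\begin{lemma}\label{lem:core}
Suppose that $C\neq\emptyset$, and regard $C$ as a subtree of $T$. It has an admissible topology in which each level is compact and open, and in which a function $u$ into $C$ of constant level $n$ converges to
\begin{equation}\label{eq:limit}
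\sigma^{\,n-\ell(a)}(a),\qquad\text{where }a=a(u).
\end{equation}
\end{lemma}

\begin{proof}
Call $b\in C\setminus\{o\}$ a \emph{side vertex} if it is not in the image of $\sigma$. Generate the topology by declaring clopen the levels of $C$ and the sets $T_b\cap C$ for side vertices $b$. Where the tree paths to two vertices of the same level separate, at least one of them enters a side vertex. Hence the topology is Hausdorff.

Let $b$ be a side vertex. We have $u\in T_b$ almost always exactly when $a\in T_b$, and this happens exactly when the vertex \eqref{eq:limit} lies in $T_b$. This proves the formula for the limit, and with it the compactness of the levels.

For (E), consider a non-principal ultrafilter on pairs of adjacent vertices of $C$. If the levels tend to $\infty$, then $u$ and $v$ both diverge. Otherwise $a(u)=a(v)$ by Lemma~\ref{lem:cuts}, and the two limits are adjacent by \eqref{eq:limit}.
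\end{proof}

\subsection{Countable fine graphs}

A vertex outside the core has no infinite branch below it, so the limit formula \eqref{eq:limit} cannot be used there. We handle these vertices by well-founded induction. The thin set in the following statement records the vertices at which the graph will be joined to others later in the induction.

\begin{proposition}\label{prop:countable}
Let $G$ be a countable fine graph with a geodesic spanning tree whose core $C$ is non-empty, and let $Z\subseteq G$ be thin. Then $G$ has an admissible topology in which $C$ is a closed subspace with the topology of Lemma~\ref{lem:core}, and in which $Z$ is closed and discrete.
\end{proposition}

\begin{proof}
For $b\notin C$, define the ordinal $\rk(b)$ as the supremum of $\rk(b')+1$ over the children $b'$ of $b$. List the vertices outside $C$ whose parent is in $C$ as a finite or infinite sequence $c_1,c_2,\dots$, and let $x_i$ be the parent of $c_i$. The sets $T_{c_i}$ partition $G\setminus C$. We argue by induction on $\sup_i(\rk(c_i)+1)$.

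Let $H_i$ be the subgraph induced on $T_{c_i}$, with a new ray attached at $c_i$. It is countable and fine. Take $c_i$ as its root, and take $T_{c_i}$ together with the new ray as its geodesic spanning tree. Its core is the new ray, and its induction parameter is $\rk(c_i)$, which is smaller than that of $G$.

Let $Z_i$ consist of the vertices of $T_{c_i}$ that lie in $Z$ or have a neighbor in $G\setminus T_{c_i}$. This set is thin by Lemma~\ref{lem:cuts}. By induction, $H_i$ has an admissible topology in which the new ray and $Z_i$ are closed and discrete.

Let $y_i$ be the neighbor of $c_i$ on the new ray. In $H_i$ we have $d(y_i,z)=\ell(z)-\ell(x_i)$ for $z\in T_{c_i}$. Apply Lemma~\ref{lem:gauge} to $H_i$, $y_i$ and $Z_i$, with $M=i$, to obtain $g_i$. Define $r_i:H_i\to C$ by
\[
r_i(w)=\sigma^{g_i(w)}(x_i).
\]
Then
\begin{equation}\label{eq:levels}
\min(\ell(z),i)\leq\ell(r_i(z))\leq\ell(z)\qquad\text{for }z\in Z_i.
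\end{equation}

Now apply Lemma~\ref{lem:glue} with $W=C$ and $D_i=T_{c_i}$. We obtain a topology on the vertices of $G$ and a map $r:G\to C$. The topology is admissible for the subgraph formed by the tree edges and the edges inside the sets $T_{c_i}$. Call the remaining edges \emph{links}. Both ends of every link, and all vertices of $Z$, lie in $B=C\cup\bigcup_iZ_i$.

\smallskip\noindent\emph{Claim.} Let $u$ be a non-constant function into $B$. If $\ell(u)$ tends to $\infty$, then $u$ diverges. If $u$ has constant level $n$, then $a(u)\in C$ and $u$ converges to the vertex \eqref{eq:limit}.
\smallskip

There are three cases. If $u\in C$ almost always, the claim is Lemma~\ref{lem:core}.

Suppose next that $u\in Z_i$ almost always, for a fixed $i$. Since $Z_i$ is thin, $\ell(u)$ tends to $\infty$. Since $Z_i$ is closed and discrete, $u$ diverges in $H_i$. The fibers of $g_i$ are compact, so $g_i(u)$ tends to $\infty$ and $r(u)$ diverges. By Lemma~\ref{lem:glue}(3), $u$ diverges in $G$.

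In the remaining case $u\in Z_{i(u)}$, where $i(u)$ tends to $\infty$. Then $u$ has no limit in any $D_j$, so $u$ and $r(u)$ have the same limit or both diverge. If $\ell(u)$ tends to $\infty$, then so does $\ell(r(u))$ by \eqref{eq:levels}, and $u$ diverges. If $u$ has constant level $n$, then \eqref{eq:levels} gives
\[
r(u)=\sigma^{\,n-\ell(x)}(x)\quad\text{almost always, where }x=x_{i(u)}.
\]
When $x$ is constant, we have $a(u)=x$ because $i(u)$ is not constant, and the claim follows. When $x$ is not constant, any fixed $b$ with $u\in T_b$ almost always is almost always a proper ancestor of $x$, since $b$ has only finitely many ancestors. The same holds with $r(u)$ in place of $u$. Hence $a(u)=a(x)=a(r(u))$, and the claim follows by applying Lemma~\ref{lem:core} to $r(u)$.

It remains to check (E) along a non-principal ultrafilter on links. If the levels tend to $\infty$, then both ends diverge by the claim. Otherwise $a(u)=a(v)=a$ by Lemma~\ref{lem:cuts}. If $u$ were constant, then $u=a$, and $v$ would be a neighbor of $a$ in $T_a$. It would thus be a child of $a$, which is impossible for a link. Likewise $v$ is not constant. By the claim, $u$ and $v$ converge to consecutive terms of the sequence $a,\sigma(a),\sigma^2(a),\dots$. This proves (E).

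Finally, a non-constant function into the thin set $Z$ has level tending to $\infty$, and so diverges by the claim. Hence $Z$ is closed and discrete.
\end{proof}

\subsection{Fine graphs of arbitrary cardinality}

Every fine graph is assembled from countable pieces that meet in single vertices. We attach these pieces in stages and pass to the inverse limit. The parameter $M$ of Lemma~\ref{lem:gauge} will be chosen so that the limit has no new points.

\begin{theorem}\label{thm:fine}
Every poset of height one whose comparability graph is fine is spectral.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:union}, we may assume that the poset $X$ is connected and has at least two elements. Choose a minimal element $o$ as root and a geodesic spanning tree $T$ of $X$. Let $C$ be its core, which may be empty, and choose $\sigma$ as before. For each $x\in X$ define a walk $\omega_x$ in $X^o$ starting at $x$:
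\begin{itemize}
\item $\omega_o$ is the new ray;
\item $\omega_x(k)=\sigma^k(x)$ if $x\in C\setminus\{o\}$;
\item in all other cases $\omega_x$ alternates between $x$ and its parent.
\end{itemize}

\emph{The pieces.} Associate with each $b\neq o$ the tree edge joining $b$ to its parent. Consider the least equivalence relation on $X\setminus\{o\}$ that relates $b$ to $\sigma(b)$ for all $b\in C\setminus\{o\}$, and that relates two vertices whenever their edges lie on the cycle formed by $T$ and a single non-tree edge. Call its classes \emph{pieces}. By fineness each edge lies on only countably many cycles, so each piece is countable.

The edges associated with a piece $Q$ form a subtree of $T$. Its vertex set is $Q\cup\{x_Q\}$, where $x_Q$ is its vertex nearest to $o$. Let $G_Q$ be the subgraph induced on this set. Every edge of $X$ lies in some $G_Q$. If $x_Q=o$, we say that $Q$ has \emph{depth} one. Otherwise the piece containing $x_Q$ is the \emph{predecessor} of $Q$, and the depth of $Q$ is one more than that of its predecessor. For $x\in Q$, the walk $\omega_x$ stays in $G_Q$, and it stays in $Q$ if $x\in C$.

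Let $H_Q=G_Q^{x_Q}$, with root $x_Q$ and with the geodesic spanning tree given by $T$ and the new ray. Its core $C_Q$ contains the new ray and $Q\cap C$. Give $H_Q$ an admissible topology by Proposition~\ref{prop:countable}. Then $C_Q$ is closed and its levels are compact and relatively open. In particular the new ray is closed.

Given a number $M_Q$, Lemma~\ref{lem:gauge} with $Z=C_Q$ yields a continuous homomorphism $g_Q:H_Q\to\N$ with compact fibers such that $g_Q(x_Q)=0$ and
\begin{equation}\label{eq:gQ}
g_Q(z)\geq\min(d(x_Q,z),M_Q)\qquad\text{for }z\in C_Q.
\end{equation}
For $x\in Q\cap C$, the vertices $\omega_x(k)$ are distinct and form a closed discrete set. Hence $g_Q(\omega_x(k))$ tends to $\infty$ with $k$.

\emph{The stages.} Let $Y_0$ be the new ray of $X^o$, identified with $\N$. Let $Y_n$ be the subgraph of $X^o$ induced on $Y_0$ and the pieces of depth at most $n$. Thus $Y_n$ arises from $Y_{n-1}$ by attaching $G_Q$ at $x_Q$ for each piece $Q$ of depth $n$.

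We recursively construct admissible topologies on the graphs $Y_n$, together with continuous homomorphisms $r_n:Y_n\to Y_{n-1}$ that are the identity on $Y_{n-1}$. The composite $\pi_n=r_1\circ\dots\circ r_n:Y_n\to\N$ will have compact fibers and will satisfy
\begin{equation}\label{eq:escape}
\lim_{k\to\infty}\pi_n(\omega_x(k))=\infty\qquad\text{for all }x\in Y_n\cap(C\cup\{o\}).
\end{equation}
We start with the discrete topology on $Y_0$, with $\pi_0$ the identity.

For each piece $Q$ of depth $n$, choose $M_Q$ at least as large as the number chosen for its predecessor, if there is one. If $x_Q\in C\cup\{o\}$, use \eqref{eq:escape} at stage $n-1$ to require also that
\begin{equation}\label{eq:threshold}
\pi_{n-1}(\omega_{x_Q}(k))\geq n\qquad\text{for all }k\geq M_Q.
\end{equation}
Apply Lemma~\ref{lem:glue} with $W=Y_{n-1}$, the graphs $H_Q$, their new rays as the closed subsets, and the maps $\omega_{x_Q}\circ g_Q$. This gives the topology on $Y_n$ and the map $r_n$, and the fibers of $\pi_n$ are compact. If $x\in Q\cap C$, then $x_Q\in C$ and
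\[
\pi_n(\omega_x(k))=\pi_{n-1}\bigl(\omega_{x_Q}(g_Q(\omega_x(k)))\bigr),
\]
which tends to $\infty$. So \eqref{eq:escape} is preserved.

\emph{The limit has no new points.} Let $(z_n)_{n\geq0}$ satisfy $z_n\in Y_n$ and $r_n(z_n)=z_{n-1}$ for $n\geq1$. We show that this sequence is eventually constant.

Suppose not. Then $z_n$ lies in a piece of depth $n$ for infinitely many $n$. The maps $r_n$ move a vertex of a piece only into $Y_0$ or into an iterated predecessor of that piece. Hence there are pieces $Q_1,Q_2,\dots$, each the predecessor of the next and with $Q_1$ of depth one, such that $z_n\in Q_n$ for infinitely many $n$.

The vertices $x_n=x_{Q_n}$ lie on an infinite branch of $T$, so they belong to $C$. Therefore $r_{n+1}$ maps $Q_{n+1}$ into $Q_n$, and it follows that $z_n\in Q_n$ for all $n\geq1$. Put $k_n=g_{Q_n}(z_n)$ and $M_n=M_{Q_n}$. The vertex $z_n=\sigma^{k_{n+1}}(x_{n+1})$ lies in $C_{Q_n}$, at distance at least $k_{n+1}+1$ from $x_n$. By \eqref{eq:gQ},
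\[
k_n\geq\min(k_{n+1}+1,M_n).
\]
Since $M_{n+1}\geq M_n$, induction on $j$ gives $k_n\geq\min(j,M_n)$ for all $n$ and $j$. So $k_n\geq M_n$. Now \eqref{eq:threshold} yields $z_0=\pi_{n-1}(\omega_{x_n}(k_n))\geq n$ for every $n$, which is absurd.

\emph{The limit topology.} We may thus identify $X^o=\bigcup_nY_n$ with the inverse limit of the spaces $Y_n$. The projections $\rho_n:X^o\to Y_n$ are graph homomorphisms. The limit topology is Hausdorff and zero-dimensional. Each fiber of $\rho_0$ is open, and it is compact as an inverse limit of compact Hausdorff spaces. So the topology is locally compact. The sides are clopen because they are determined by the parity of $\rho_0$. The ray $Y_0$ is closed because it is defined by the equations $\rho_n(z)=\rho_0(z)$.

For (E), let $u$ converge to $a$. For each $n$, the function $\rho_n(v)$ converges to a neighbor $b_n$ of $\rho_n(a)$. By continuity $r_n(b_n)=b_{n-1}$. So the sequence $(b_n)$ is a point $b$ of $X^o$, and $v$ converges to $b$. For large $n$ we have $\rho_n(a)=a$ and $b_n=b$, so $b$ is adjacent to $a$.

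The topology on $X^o$ is therefore admissible, and Lemma~\ref{lem:compactify} completes the proof.
\end{proof}

A graph without cycles is fine, so we obtain the following special case, with no restriction on degrees or cardinality.

\begin{corollary}
Every poset of height one whose comparability graph is a forest is spectral.
\end{corollary}

Since $(F_{k+1})$ implies $(F_k)$, Corollary~\ref{cor:negative} and Theorem~\ref{thm:fine} combine into a complete answer for conditions of the type considered by Lewis and Ohm.

\begin{corollary}
Let $S$ be a set of positive integers. The conditions $(F_k)$, for $k\in S$, together force a poset of height one to be spectral if and only if $S$ is infinite.
\end{corollary}

These results do not characterize the spectral posets of height one. Fineness is not necessary, as the plane over $\Q_p$ shows, and by Theorem~\ref{thm:fields} any characterization would in particular have to distinguish the finite and non-archimedean local skew fields from all others. We have also not decided whether Theorem~\ref{thm:fine} extends to posets of arbitrary height, since our construction uses the bipartition in an essential way.

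\end{document}
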